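\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\KET}[1]{\lvert #1\rangle\!\rangle}
\newcommand{\BRA}[1]{\langle\!\langle #1\rvert}
\newcommand{\BRAKET}[2]{\langle\!\langle #1\,\vert\,#2\rangle\!\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{{\mathbb R_{>0}}}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathbb J}
\newcommand{\W}{\mathbb W}
\newcommand{\V}{\mathbb V}
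\newcommand{\PP}{\mathbb P}
\newcommand{\Comp}{\mathbb K}
\newcommand{\Bound}{\mathbb B}
\newcommand{\Cont}{\mathrm C}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Rel}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\si}{\mathrm{si}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\haar}[1]{\,\tfrac{\mathrm d #1}{#1}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}

\title[The pseudodifferential extension of a filtered manifold]
{The pseudodifferential extension of a filtered manifold: a short proof of Ewert's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ewert showed that the order zero pseudodifferential extension of a filtered manifold completes to an extension of generalized fixed point algebras for the zoom action, and that these algebras are Morita equivalent to the corresponding crossed products. We give a short proof for arbitrary filtered manifolds. It rests on one mean value estimate for compactly supported functions on the tangent groupoid. The Morita equivalence follows from the connectedness of the dual of the acting group, without the orbit method. We also recover the Rockland criterion for Fredholm operators and the \(\mathrm K\)-theory of the symbol algebra.
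\end{abstract}

\maketitle

\section{Introduction}
Let \(M\) be a smooth manifold with subbundles
\[0=H^0\subseteq H^1\subseteq\dots\subseteq H^\ell=TM\]
such that the bracket of a section of \(H^i\) with a section of \(H^j\) is a section of \(H^{\min(i+j,\ell)}\). On such a \emph{filtered manifold} it is natural to count sections of \(H^i\) as operators of order \(i\). The leading part of an operator at \(x\in M\) is then a convolution operator on a graded nilpotent Lie group \(G_x\). This point of view comes from the study of subelliptic operators \cite{FollandStein,BealsGreiner}. The groups \(G_x\) form a bundle \(T_HM\), and the tangent groupoid \(\T_HM\) deforms the pair groupoid of \(M\) into this bundle \cite{ChoiPonge,vEYgroupoid}.

The group \(\Rp\) acts on \(\T_HM\) by zooming. For the trivial filtration, Debord and Skandalis \cite{DS} wrote pseudodifferential operators as integrals over this action and found a Morita equivalence with a crossed product. Van Erp and Yuncken \cite{vEY} then used the action to define a calculus on every filtered manifold.

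Ewert \cite{Ewert} described this calculus through the generalized fixed point algebras of Rieffel \cite{Rieffel1} and Meyer \cite{Meyer}. Let \(\J\subset\Cst(\T_HM)\) and \(\J_0\subset\Cst(T_HM)\) be the common kernels of the trivial representations of the groups \(G_x\). Her main theorem says that the functions of Schwartz type make \(\J\) and \(\J_0\) continuously square-integrable, that there is an extension
\[
\begin{tikzcd}
\Comp(L^2M)\arrow[r,hook]&\Fix(\J)\arrow[r,twoheadrightarrow]&\Fix(\J_0)
\end{tikzcd}
\]
of generalized fixed point algebras, and that it is the \(\Cst\)-completion of the order zero extension of van Erp and Yuncken. She also shows that \(\Fix(\J)\) and \(\Fix(\J_0)\) are Morita equivalent to \(\J\rtimes\Rp\) and \(\J_0\rtimes\Rp\). We prove all of these assertions, with no compactness assumption on \(M\), in Theorems \ref{thm:csi}, \ref{thm:extension}, \ref{thm:main} and \ref{thm:morita}.

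The original proof constructs a Schwartz convolution algebra on \(\T_HM\) and estimates in it. The comparison of the calculi uses the fibrewise Fourier transform, the structure of approximately homogeneous distributions and the Dixmier--Malliavin theorem. The Morita equivalence depends, through \cite{EwertGroups}, on Kirillov's orbit method and Puk\'anszky's stratification. Cren \cite{Cren} gave another approach, which also uses a Schwartz algebra and a stratification of the coadjoint orbits, and which yields the stronger statement that \(\J\) is itself a crossed product by \(\R\). Mohsen \cite[Section~5.4]{Mohsen} has applied Rieffel's construction to obtain a Morita equivalence for the symbols of a more general calculus. Even the boundedness of order zero operators is usually a separate step. It is proved by approximate square roots in \cite{AMY}, and by the Cotlar--Stein lemma in \cite{McDonaldLp}, following an observation of Mohsen.

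Here we work with the space \(\Rel_c\) of compactly supported smooth functions in \(\J\). Write \(\sigma\) for the zoom action. The mean value theorem gives \(\norm{\sigma_\lambda(f)*g}=O(\min(\lambda,\lambda^{-1}))\) for \(f,g\in\Rel_c\), which is the familiar almost orthogonality of different scales. Three observations then shorten the proof.

First, a function of Schwartz type is a rapidly convergent sum of zoomed compactly supported functions. So \(\Rel_c\) has the same completion as Ewert's space, and we never have to convolve Schwartz functions. Second, the average of \(f\in\Rel_c\) over the action equals
\[\int_0^\infty\KET{\sigma_\mu(\dot e)}\BRA{f^*}\haar{\mu},\]
where \(\dot e\) is the derivative of a bump function along the action. This integral converges in norm and its integrand consists of generators of \(\Fix(\J)\). It shows at once that the average is bounded and that it lies in \(\Fix(\J)\), so no factorization theorem is needed. The fundamental theorem of calculus identifies these averages with the operators of order zero. Third, a unital generalized fixed point algebra corresponds to an ideal of the crossed product that is generated by a projection. A connected group cannot move such an ideal, and invariance under the dual action forces it to be the whole crossed product. This replaces the representation theory of nilpotent groups.

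Several ingredients are classical. The integral above comes from Calder\'on's reproducing formula \cite{Calderon}, and we bound it by Cotlar's device \cite{Cotlar} of taking the geometric mean of two estimates. Integral representations over the zoom action are due to \cite{DS}; for the passage between distributions and functions along the action see also \cite{AMY,Cren,McDonaldTrace}. That connected groups preserve ideals generated by projections is folklore. We take as known the construction of \(\T_HM\) and its \(\Cst\)-algebra, general facts on crossed products and Hilbert modules, and the formal properties of the calculus listed in Section~\ref{sec:calculus}. We use the definitions of \cite{Ewert}, but no result of \cite{Ewert,EwertGroups} and no boundedness theorem for singular integrals.

Section~\ref{sec:groupoid} fixes notation and contains the estimate. The generalized fixed point algebras and their extension are constructed in Section~\ref{sec:fix} and identified with the calculus in Section~\ref{sec:comparison}. Section~\ref{sec:morita} treats the Morita equivalence. In Section~\ref{sec:applications} we deduce Ewert's Fredholm criterion and her computation of the \(\mathrm K\)-theory of the symbol algebra. The index formula and the comparison with ellipticity in the smooth calculus, which close \cite{Ewert}, are not discussed.

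\section{The tangent groupoid and its \texorpdfstring{\(\Cst\)}{C*}-algebra}\label{sec:groupoid}
In this section we collect the standard facts that we need and prove the basic estimate. Throughout, \(M\) is second countable of dimension \(n\geq1\) and the bundles \(H^i\) have constant rank.

\subsection{Exponential coordinates}
The fibres of \(\mathfrak t_HM=\bigoplus_iH^i/H^{i-1}\) are graded Lie algebras. With the Baker--Campbell--Hausdorff product they become the fibres \(G_x\) of \(T_HM\). The dilation \(\delta_\lambda\) multiplies the \(i\)-th summand by \(\lambda^i\). Its determinant is \(\lambda^{d_H}\) for an integer \(d_H\geq1\). The Lie groupoid
\[\T_HM=(T_HM\times\{0\})\cup(M\times M\times\Rp)\]
has unit space \(M\times[0,\infty)\), and we write its range and source maps as \((r_1,t)\) and \((s_1,t)\). The zoom action is the smooth action by automorphisms given by \(\alpha_\lambda(x,y,t)=(x,y,t/\lambda)\) and \(\alpha_\lambda(x,v,0)=(x,\delta_\lambda v,0)\).

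The smooth structure has the following description \cite[Section~3.2]{vEY}. There are an open neighbourhood \(W\) of the zero section of \(\mathfrak t_HM\) and an open embedding \(W\to M\times M\), \((x,v)\mapsto(x,\exp_xv)\), with \(\exp_x0=x\), such that
\[[x,v,t]=(x,\exp_x\delta_tv,t)\quad\text{for }t\neq0,\qquad[x,v,0]=(x,v,0)\]
defines a diffeomorphism from \(\{(x,v,t):(x,\delta_tv)\in W\}\) onto an open set \(\W\subset\T_HM\). The sets \(\W\) and \(\{t\neq0\}\) cover \(\T_HM\). The units are the arrows \([x,0,t]\), and \(\alpha_\lambda[x,v,t]=[x,\delta_\lambda v,t/\lambda]\).

Fix a smooth positive density \(\nu\) on \(M\) and a smooth family \(\mathrm dv\) of Lebesgue measures on the fibres of \(\mathfrak t_HM\). Write \(\exp_x^*\nu=j(x,v)\diff v\). On \(\W\), the measures \(\nu^{(x,t)}=\abs t^{-d_H}\nu\) on the range fibres take the form \(j(x,\delta_tv)\diff v\). So they extend to a smooth Haar system on \(\T_HM\).

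\subsection{The convolution algebra}
The space \(\D=\Cont_c^\infty(\T_HM)\) is a \(^*\)-algebra with
\[(f*g)(\gamma)=\int f(\eta)g(\eta^{-1}\gamma)\diff\nu^{(r_1(\gamma),t(\gamma))}(\eta),\qquad f^*(\gamma)=\overline{f(\gamma^{-1})}.\]
It is dense in \(\Cst(\T_HM)\). The \(\Cst\)-norm of \(f\) is at most \(\norm f_I\), the supremum of the integrals of \(\abs f\) and \(\abs{f^*}\) over the range fibres \cite{Renault}. Restriction to a fixed \(t\) gives surjections \(p_0\) onto \(\Cst(T_HM)\) and, for \(t>0\), \(p_t\) onto \(\Comp(L^2M)\), where
\[(p_t(f)\psi)(x)=t^{-d_H}\int_Mf(x,y,t)\psi(y)\diff\nu(y).\]
We also write \(f_0\) for \(p_0(f)\). The maps \(p_t\) with \(t>0\) identify \(\ker p_0\) with \(\Cont_0(\Rp,\Comp(L^2M))\). By amenability, \(\Cst(\T_HM)\) is a continuous field over \([0,\infty)\), and \(\Cst(T_HM)\) is a continuous field over \(M\) with fibres \(\Cst(G_x)\) \cite[5.6]{LR}. In particular, the \(p_t\) with \(t>0\) are jointly faithful.

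The formula \(\sigma_\lambda(f)=\lambda^{d_H}f\circ\alpha_\lambda\) defines a continuous action of \(\Rp\) on \(\Cst(\T_HM)\). It preserves \(\norm{\,\cdot\,}_I\) and satisfies \(p_t\circ\sigma_\lambda=p_{t/\lambda}\) for \(t>0\). The trivial representations of the groups \(G_x\) combine to a \(^*\)-homomorphism
\[m\colon\Cst(\T_HM)\to\Cont_0(M),\qquad m(f)(x)=\int f\diff\nu^{(x,0)},\]
with \(m\circ\sigma_\lambda=m\). A function \(c\in\Cont_0(M)\) acts as the invariant multiplier \(cf=(c\circ r_1)f\), and \(m(cf)=c\,m(f)\). This multiplier is multiplication by \(c\) on \(L^2M\) for \(t>0\), and it is central at \(t=0\).

\begin{definition}
Put \(\J=\ker m\), \(\J_0=p_0(\J)\) and \(\Rel_c=\D\cap\J\).
\end{definition}

\begin{lemma}\label{lem:dense}
For each compact \(X\subset M\) there is \(e\in\D\) with \(m(e)=1\) on \(X\) and \(\norm e\leq2\). The invariant \(^*\)-subalgebra \(\Rel_c\) is dense in \(\J\).
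\end{lemma}
\begin{proof}
Take \(e\geq0\) in \(\D\) that is positive on the units over \(X\times\{0\}\). After multiplication by a suitable function on \(M\) we have \(m(e^*)=m(e)\leq1\), with equality on \(X\). The fibre integrals of \(e\) and \(e^*\) are continuous and compactly supported in \((x,t)\), so a cutoff near \(t=0\) achieves \(\norm e_I\leq2\).

Given \(a\in\J\) and \(g\in\D\), choose \(e\) for \(X=\supp m(g)\). Then \(g-m(g)e\) lies in \(\Rel_c\). Its distance from \(a\) is at most \(3\norm{g-a}\), because \(m(g)=m(g-a)\).
\end{proof}

\subsection{An estimate for the zoom action}
Let \(f\in\D\) be supported in a compact set \(L\subset\W\), and put \(F(x,v,t)=f[x,v,t]\,j(x,\delta_tv)\). For \(0<\varepsilon\leq1\) and smooth \(\varphi\), the substitution \(v\mapsto\delta_\varepsilon v\) gives
\begin{equation}\label{eq:substitution}
\int\sigma_{1/\varepsilon}(f)\,\varphi\diff\nu^{(x,t)}=\int F(x,v,\varepsilon t)\,\varphi[x,\delta_\varepsilon v,t]\diff v.
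\end{equation}
Both factors on the right are defined under the same open condition \((x,\delta_{\varepsilon t}v)\in W\). Hence the integrand, extended by zero, is smooth up to and including \(\varepsilon=0\). At \(\varepsilon=0\) the integral equals \(m(f)(x)\,\varphi[x,0,t]\). For \(\abs t\leq t_0\) the integrand is supported in the compact set
\begin{equation}\label{eq:Z}
\{(x,v,t,\varepsilon):\abs t\leq t_0,\ 0\leq\varepsilon\leq1,\ [x,v,\varepsilon t]\in L\}.
\end{equation}
Below, \(\Cont^p\)-norms refer to a fixed Riemannian metric on \(\T_HM\).

\begin{lemma}\label{lem:estimate}
For each compact \(L\subset\T_HM\) there is a constant \(C_L\) such that
\[\norm{\sigma_\lambda(f)*g-m(f)g}_I\leq C_L\,\lambda^{-1}\norm f_{\Cont^1}\norm g_{\Cont^1}\]
for all \(\lambda\geq1\) and all \(f,g\in\D\) supported in \(L\).
\end{lemma}
\begin{proof}
By a partition of unity we may assume that \(f\) is supported in a fixed compact subset either of \(\{t>0\}\) or of \(\W\). In the first case \(m(f)=0\), and \(\sigma_\lambda(f)*g=0\) once \(\lambda\) exceeds a bound depending on \(L\). For smaller \(\lambda\) use \(\norm{\sigma_\lambda(f)*g}_I\leq\norm f_I\norm g_I\).

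In the second case put, for an arrow \(\gamma\) with range \((x,t)\),
\[\Phi_\varepsilon(\gamma)=\int F(x,v,\varepsilon t)\,g\bigl([x,\delta_\varepsilon v,t]^{-1}\gamma\bigr)\diff v,\qquad0\leq\varepsilon\leq1.\]
By \eqref{eq:substitution}, \(\Phi_{1/\lambda}=\sigma_\lambda(f)*g\) and \(\Phi_0=m(f)g\). Where the integrand is nonzero, \(t\) is bounded, \((x,v,t,\varepsilon)\) lies in a set of the form \eqref{eq:Z}, and \(\gamma\in[x,\delta_\varepsilon v,t]\,L\). So the integrand is smooth in \((\varepsilon,v,\gamma)\) and is supported in a compact set that depends only on \(L\). By the chain rule \(\abs{\partial_\varepsilon\Phi_\varepsilon}\leq C\norm f_{\Cont^1}\norm g_{\Cont^1}\). The mean value theorem gives the estimate in the supremum norm. On functions supported in a fixed compact set, a multiple of this norm dominates \(\norm{\,\cdot\,}_I\).
\end{proof}

\begin{corollary}\label{cor:calderon}
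Let \(\omega(\lambda)=\min(\lambda,\lambda^{-1})\). For \(f,g\in\Rel_c\) supported in a compact set \(L\) and for all \(\lambda>0\),
\begin{equation}\label{eq:decay}
\norm{\sigma_\lambda(f)*g}_I+\norm{f*\sigma_\lambda(g)}_I\leq C_L\,\omega(\lambda)\norm f_{\Cont^1}\norm g_{\Cont^1}.
\end{equation}
For \(e\in\D\), the function \(\dot e=\partial_\lambda\sigma_\lambda(e)|_{\lambda=1}\) lies in \(\Rel_c\), and
\begin{equation}\label{eq:calderon}
\int_0^\infty\sigma_\mu(\dot e)*g\haar\mu=m(e)g\qquad\text{for all }g\in\Rel_c.
\end{equation}
\end{corollary}
\begin{proof}
The functions \(\sigma_\lambda(f)*g\), \(f*\sigma_{1/\lambda}(g)\) and \(\sigma_{1/\lambda}(g^*)*f^*\) have the same \(I\)-norm, so \eqref{eq:decay} follows from Lemma~\ref{lem:estimate}. We have \(m(\dot e)=0\) since \(m\circ\sigma_\lambda=m\). Thus the integral in \eqref{eq:calderon} converges absolutely. Its part over \([\lambda^{-1},\lambda]\) is \(\sigma_\lambda(e)*g-\sigma_{1/\lambda}(e)*g\). Let \(\lambda\to\infty\). By Lemma~\ref{lem:estimate} the first term tends to \(m(e)g\), and the second has norm \(\norm{\sigma_\lambda(g^*)*e^*}\to0\).
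\end{proof}

\section{Generalized fixed point algebras for the zoom action}\label{sec:fix}
In this section we derive the extension of generalized fixed point algebras from Corollary~\ref{cor:calderon}. From now on convolution products are written without the star.

\subsection{The construction of Rieffel and Meyer}
We follow \cite[Sections~3--6]{Meyer}. Let \(\sigma\) be a continuous action of \(\Rp\) on a \(\Cst\)-algebra \(A\). An integrable function \(K\colon\Rp\to A\) acts on the Hilbert \(A\)-module \(L^2(\Rp,A)\) by
\[(K\zeta)(\lambda)=\int_0^\infty\sigma_\lambda\bigl(K(\mu/\lambda)\bigr)\zeta(\mu)\haar\mu,\]
with norm at most \(\norm K_{L^1}\). The closure of these operators is the crossed product \(A\rtimes\Rp\). The product of \(K_1\) and \(K_2\) is the function \(\mu\mapsto\int K_1(\lambda)\sigma_\lambda(K_2(\mu/\lambda))\haar\lambda\).

For \(a,b\in A\) and \(\zeta\in\Cont_c(\Rp,A)\) put
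\[\KET a\zeta=\int_0^\infty\sigma_\lambda(a)\zeta(\lambda)\haar\lambda,\qquad(\BRA ab)(\lambda)=\sigma_\lambda(a)^*b,\qquad K_{a,b}(\lambda)=a^*\sigma_\lambda(b).\]
The element \(a\) is \emph{square-integrable} if \(\KET a\) extends to an adjointable operator \(L^2(\Rp,A)\to A\). Its adjoint is then \(\BRA a\). These elements form a Banach space \(A_\si\) with norm \(\norm a_\si=\norm a+\norm{\KET a}\), and
\begin{equation}\label{eq:si}
\norm{\sigma_\lambda(a)}_\si=\norm a_\si,\qquad\norm{ab}_\si\leq\norm a_\si\norm b.
\end{equation}
If \(a,b\in A_\si\) and \(K_{a,b}\) is integrable, then \(\BRAKET ab=\BRA a\circ\KET b\) is the operator given by \(K_{a,b}\).

\begin{definition}
Let \(\mathcal S\) be a closed subspace of \(A_\si\) that is dense in \(A\). The pair \((A,\mathcal S)\) is \emph{continuously square-integrable} if \(\BRAKET ab\in A\rtimes\Rp\) and \(\KET a\zeta\in\mathcal S\) for all \(a,b\in\mathcal S\) and \(\zeta\in\Cont_c(\Rp,A)\). Its \emph{generalized fixed point algebra} \(\Fix(A)\) is the closed span of the invariant multipliers \(\KET a\BRA b\) with \(a,b\in\mathcal S\). The closed span of the \(\BRAKET ab\) is an ideal \(\I(A)\) in \(A\rtimes\Rp\). The pair is \emph{saturated} if \(\I(A)=A\rtimes\Rp\).
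\end{definition}

The norm closure \(\F\) of \(\KET{\mathcal S}\) is an imprimitivity bimodule between \(\Fix(A)\) and \(\I(A)\), with inner products \(\xi\eta^*\) and \(\xi^*\eta\). By the Rieffel correspondence \cite[Section~3.3]{RW}, an ideal \(N\) of \(\Fix(A)\) is Morita equivalent to the closed span of \(\F^*N\F\), which is an ideal of \(\I(A)\). Moreover, every irreducible representation of \(\Fix(A)\) is induced through \(\F\) from one of \(\I(A)\).

\subsection{Square-integrability}
It is convenient to treat all equivariant quotients of \(\J\) together. This includes \(\J\) and \(\J_0\). The first step of the next proof is a standard argument, compare \cite{Rieffel2,Meyer}.

\begin{proposition}\label{prop:csi}
Let \(q\colon\J\to J\) be an equivariant surjective \(^*\)-homomorphism. Then \(q(\Rel_c)\subset J_\si\), and
\begin{equation}\label{eq:C1}
\norm{q(f)}_\si\leq C_L\norm f_{\Cont^1}\qquad\text{for }f\in\Rel_c\text{ supported in a compact set }L.
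\end{equation}
With the closure \(\mathcal S\) of \(q(\Rel_c)\) in \(J_\si\), the pair \((J,\mathcal S)\) is continuously square-integrable.
\end{proposition}
\begin{proof}
We omit \(q\) from the notation. Let \(f,g\in\Rel_c\). By \eqref{eq:decay}, \(K_{f,g}\) is integrable and \(\BRA fg\in L^2(\Rp,J)\). For \(\zeta\in\Cont_c(\Rp,J)\) we have
\[\norm[\big]{\KET f\zeta}^2=\norm{\langle\zeta,K_{f,f}\zeta\rangle}\leq\norm{K_{f,f}}_{L^1}\norm\zeta^2.\]
So \(\KET f\) is bounded. It has the adjoint \(\BRA f\) on the dense subspace \(\Rel_c\), hence is adjointable. The same inequality and \eqref{eq:decay} give \eqref{eq:C1}. Also \(\BRAKET fg=K_{f,g}\in J\rtimes\Rp\), and this inclusion passes to \(\mathcal S\).

Since \(\Rel_c\) is a dense invariant subalgebra, \eqref{eq:si} shows that \(\mathcal S\) is invariant and that \(\mathcal SJ\subset\mathcal S\). The map \(\lambda\mapsto\sigma_\lambda(a)\) is \(\norm{\,\cdot\,}_\si\)-continuous for \(a\in\Rel_c\) by \eqref{eq:C1}, and then for \(a\in\mathcal S\) by \eqref{eq:si}. Thus \(\KET a\zeta\) is the integral of a compactly supported continuous function with values in the Banach space \(\mathcal S\), and lies in \(\mathcal S\).
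\end{proof}

The symbols \(\Fix(J)\) and \(\I(J)\) will always refer to this choice of \(\mathcal S\).

\subsection{Functions of Schwartz type}
Ewert starts from a larger space than \(\Rel_c\). We recall its definition and show that it leads to the same \(\mathcal S\).

Let \(V\subset M\) be a chart domain, not necessarily connected, with a frame adapted to the filtration. The coordinates of \cite{ChoiPonge} identify \(\V=r_1^{-1}(V)\cap s_1^{-1}(V)\) with
\[\{(x,v,t)\in\R^n\times\R^n\times[0,\infty):(x,\delta_tv)\in\Omega\}\]
for an open set \(\Omega\subset\R^{2n}\), in such a way that \(\alpha_\lambda(x,v,t)=(x,\delta_\lambda v,t/\lambda)\). A smooth function on \(\V\) belongs to \(\A(\V)\) if it satisfies two conditions. It vanishes unless \((x,\delta_tv,t)\) lies in some compact subset of \(\Omega\times[0,\infty)\), and each of its derivatives decays faster than every power of \(\abs v\), uniformly in \((x,t)\).

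The space \(\A(\T_HM)\) consists of the smooth functions \(f\) such that \((r_1,s_1,t)\) maps \(\supp f\) into a compact set and the pointwise product of \(\chi\circ(r_1,s_1,t)\) and \(f\) lies in \(\A(\V)\) for all \(V\) and all \(\chi\in\Cont_c^\infty(V\times V\times[0,\infty))\). It contains \(\D\). Ewert's subspaces are \(\Rel=\{f\in\A(\T_HM):m(f)=0\}\) and \(\Rel_0=p_0(\Rel)\).

\begin{lemma}\label{lem:dyadic}
Every \(f\in\A(\T_HM)\) can be written as \(\sum_{k\geq0}\sigma_{2^{-k}}(g_k)\), where the \(g_k\in\D\) are supported in one compact set and \(\norm{g_k}_{\Cont^p}=O(2^{-k})\) for every \(p\). In particular, the series converges in the \(I\)-norm and \(f\in\Cst(\T_HM)\).
\end{lemma}
\begin{proof}
The sets \(V\times V\) cover \(M\times M\), so by a partition of unity we may assume \(f\in\A(\V)\). Choose \(\phi\in\Cont_c^\infty(\R^n)\) equal to \(1\) near \(0\). Put \(g_0(x,v,t)=\phi(v)f(x,v,t)\) and
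\[g_k(x,v,t)=2^{kd_H}\bigl(\phi(v)-\phi(\delta_2v)\bigr)f(x,\delta_{2^k}v,2^{-k}t)\qquad\text{for }k\geq1.\]
The partial sums of the series are \(\phi(\delta_{2^{-k}}v)f(x,v,t)\), which tend to \(f\) pointwise. The support of \(g_0\) is compact. On the support of \(g_k\) with \(k\geq1\), the point \(v\) lies in a fixed compact subset of \(\R^n\setminus\{0\}\), and \((x,\delta_tv)\) lies in a fixed compact subset of \(\Omega\). These conditions bound \(t\), so they define a compact subset of \(\V\). On it we have \(\abs{\delta_{2^k}v}\geq2^k\abs v\). A derivative of order \(p\) produces only a fixed power of \(2^k\), which the rapid decay of \(f\) absorbs.
\end{proof}

\begin{theorem}\label{thm:csi}
The elements of \(\Rel\) and \(\Rel_0\) are square-integrable. Their closures \(\overline\Rel\) and \(\overline{\Rel_0}\) for \(\norm{\,\cdot\,}_\si\) are the closures of \(\Rel_c\) and \(p_0(\Rel_c)\). Hence \((\J,\overline\Rel)\) and \((\J_0,\overline{\Rel_0})\) are continuously square-integrable, with generalized fixed point algebras \(\Fix(\J)\) and \(\Fix(\J_0)\).
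\end{theorem}
\begin{proof}
Decompose \(f\in\Rel\) as in Lemma~\ref{lem:dyadic}. The function \(g=\sum_kg_k\) lies in \(\D\), and \(m(g)=m(f)=0\). So \(g\in\Rel_c\), and
\[f=g+\sum_{k\geq1}\bigl(\sigma_{2^{-k}}(g_k)-g_k\bigr)=g+\sum_{k\geq1}\sum_{i=0}^{k-1}\sigma_{2^{-i}}\bigl(\sigma_{1/2}(g_k)-g_k\bigr).\]
Each term of the double series lies in \(\Rel_c\) and has \(\si\)-norm \(O(2^{-k})\) by \eqref{eq:si} and \eqref{eq:C1}. Thus the series converges in \(\J_\si\), and \(f\) lies in the closure of \(\Rel_c\). The same holds after applying \(p_0\). Since \(\Rel_c\subset\Rel\), Proposition~\ref{prop:csi} finishes the proof.
\end{proof}

\subsection{Averages}
By definition, \(\Fix(\J)\) contains the averages of products of two elements of \(\Rel_c\). We show that it contains the average of every element.

\begin{proposition}\label{prop:average}
For each \(f\in\Rel_c\) there is a unique \(E(f)\in\Fix(\J)\) with
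\begin{equation}\label{eq:E}
E(f)g=\int_0^\infty\sigma_\lambda(f)g\haar\lambda\qquad\text{for all }g\in\Rel_c.
\end{equation}
The linear map \(E\colon\Rel_c\to\Fix(\J)\) has dense range, and its range contains \(\Cont_c^\infty(M)\).
\end{proposition}
\begin{proof}
Uniqueness holds because \(\Rel_c\) is dense. For \(a,b\in\Rel_c\), the operator \(\KET a\BRA b\) satisfies \eqref{eq:E} with \(f=ab^*\). These operators span a dense subspace of \(\Fix(\J)\).

Now let \(f\in\Rel_c\) be arbitrary. By Lemma~\ref{lem:dense} there is \(e\in\D\) with \(m(e)f=f\). Put
\[a_\mu=\sigma_\mu(\dot e),\qquad T_\mu=\KET{a_\mu}\BRA{f^*}\in\Fix(\J).\]
Then \(T_\mu\) is norm continuous in \(\mu\) by \eqref{eq:C1}. For \(\xi,\eta\in\F\), the number \(\norm{\xi\eta^*}^2\) is the spectral radius of \(\eta\xi^*\xi\eta^*\), hence that of \(\xi^*\xi\eta^*\eta\). Therefore
\[\norm{T_\mu}^2\leq\norm[\big]{\BRAKET{a_\mu}{a_\mu}\BRAKET{f^*}{f^*}}\leq\int_0^\infty\!\!\int_0^\infty\norm[\big]{a_\mu^*\,\sigma_\lambda(a_\mu)\,\sigma_\lambda(f)\,\sigma_{\lambda\kappa}(f^*)}\haar\lambda\haar\kappa.\]
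Apply \eqref{eq:decay} to the first two and to the last two factors. This bounds the integrand by \(C\omega(\lambda)\omega(\kappa)\), with \(C\) independent of \(\mu\) because \(a_\mu^*\sigma_\lambda(a_\mu)=\sigma_\mu(\dot e^*\sigma_\lambda(\dot e))\). Applied to the middle two factors, \eqref{eq:decay} gives the bound \(C\omega(\mu)\). The geometric mean of the two bounds is integrable in \((\lambda,\kappa)\), and so \(\norm{T_\mu}=O(\omega(\mu)^{1/4})\). Hence
\[E(f)=\int_0^\infty T_\mu\haar\mu\]
converges in norm in \(\Fix(\J)\). For \(g\in\Rel_c\) we have \(\norm{\sigma_\lambda(a_\mu f)g}\leq C\min(\omega(\mu),\omega(\lambda))\), which is integrable. Fubini's theorem and \eqref{eq:calderon} give
\[E(f)g=\int_0^\infty\sigma_\lambda\Bigl(\int_0^\infty a_\mu f\haar\mu\Bigr)g\haar\lambda=\int_0^\infty\sigma_\lambda(f)g\haar\lambda.\]
Finally, \eqref{eq:calderon} says that \(E(\dot e)=m(e)\) for every \(e\in\D\), and \(m(\D)=\Cont_c^\infty(M)\) by Lemma~\ref{lem:dense}.
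\end{proof}

\subsection{The order zero extension}
Let \(q\colon J\to J'\) be the quotient map from an equivariant quotient of \(\J\) to a further one. Tensoring with \(J'\) over \(J\) gives a contractive map \(\widetilde q\) on the adjointable operators between the modules \(J\) and \(L^2(\Rp,J)\). It respects products and adjoints and sends \(\KET a\) to \(\KET{q(a)}\). So it maps \(\Fix(J)\) onto \(\Fix(J')\) and \(\I(J)\) onto \(\I(J')\). On multipliers it is the usual extension of \(q\). On \(J\rtimes\Rp\) it is the canonical map to \(J'\rtimes\Rp\), whose kernel is \((\ker q)\rtimes\Rp\) since \(\Rp\) is amenable. It follows that
\begin{equation}\label{eq:kernel}
\F^*T\F\subset(\ker q)\rtimes\Rp\qquad\text{if }T\in\Fix(J)\text{ and }\widetilde q(T)=0.
\end{equation}

Let \(\widetilde p_1\colon\Fix(\J)\to\Bound(L^2M)\) be the extension of \(p_1|_\J\) to multipliers. Every \(\psi\in\Cont_c^\infty(M)\) lies in the range of \(p_1(g)\) for some \(g\in\Cont_c^\infty(M\times M\times\Rp)\subset\Rel_c\). So \eqref{eq:E} implies
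\begin{equation}\label{eq:p1E}
\widetilde p_1(E(f))\psi=\int_0^\infty p_t(f)\psi\haar t\qquad\text{for }f\in\Rel_c,\ \psi\in\Cont_c^\infty(M),
\end{equation}
with convergence in \(L^2M\). In particular, let \(k\in\Cont_c^\infty(M\times M)\), and choose \(\beta\in\Cont_c^\infty(\Rp)\) with \(\int\beta(t)\haar t=1\). Then \(h(x,y,t)=t^{d_H}\beta(t)k(x,y)\) satisfies
\begin{equation}\label{eq:smoothing}
h\in\Rel_c,\qquad\widetilde p_1(E(h))=k,\qquad\widetilde p_0(E(h))=0.
\end{equation}

\begin{theorem}\label{thm:extension}
The representation \(\widetilde p_1\) of \(\Fix(\J)\) is faithful and maps the kernel of \(\widetilde p_0\) onto \(\Comp(L^2M)\). Thus there is a short exact sequence
\[
\begin{tikzcd}
\Comp(L^2M)\arrow[r,hook]&\Fix(\J)\arrow[r,twoheadrightarrow,"\widetilde p_0"]&\Fix(\J_0).
\end{tikzcd}
\]
Moreover, \((\ker p_0)\rtimes\Rp\subset\I(\J)\).
\end{theorem}
\begin{proof}
An invariant multiplier has the same image under all \(p_t\) with \(t>0\), and these maps are jointly faithful. So \(\widetilde p_1\) is faithful.

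Let \(N\subset\Fix(\J)\) be the kernel of \(\widetilde p_0\). By \eqref{eq:smoothing}, \(\widetilde p_1(N)\) contains \(\Comp(L^2M)\). By \eqref{eq:kernel}, the nonzero ideal of \(\I(\J)\) that corresponds to \(N\) is contained in
\[(\ker p_0)\rtimes\Rp\cong(\Cont_0(\Rp)\rtimes\Rp)\otimes\Comp(L^2M)\cong\Comp(L^2\Rp)\otimes\Comp(L^2M).\]
This algebra is simple, so the ideal equals it. This proves the last claim. It also shows that \(N\) is simple, being Morita equivalent to a simple algebra. Hence \(\widetilde p_1(N)\) equals its nonzero ideal \(\Comp(L^2M)\).
\end{proof}

\section{Identification with the van Erp--Yuncken calculus}\label{sec:comparison}
In this section we show that the averages \(E(f)\) are exactly the compactly supported operators of order zero, and we match the two symbol maps.

\subsection{Essentially homogeneous distributions}\label{sec:calculus}
In \cite{vEY} the parameter \(t\) runs over \(\R\). The coordinates, the Haar system and \eqref{eq:substitution} make sense there without change, and every element of \(\D\) extends to a compactly supported smooth function on the larger groupoid.

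A \emph{fibred distribution} \(\PP\) is a continuous map from the smooth functions on this groupoid to \(\Cont^\infty(M\times\R)\) that is \(\Cont^\infty(M\times\R)\)-linear with respect to the range map. A properly supported smooth function \(f\) defines one by \(\langle f,\varphi\rangle(x,t)=\int f(\gamma)\varphi(\gamma)\diff\nu^{(x,t)}(\gamma)\). The zoom action extends by
\[\langle\sigma_\lambda\PP,\varphi\rangle(x,t)=\langle\PP,\varphi\circ\alpha_{1/\lambda}\rangle(x,t/\lambda).\]
A properly supported \(\PP\) is \emph{essentially homogeneous of weight \(k\)} if \(\lambda^k\sigma_\lambda\PP-\PP\) is smooth for all \(\lambda>0\). It defines the operator
\[P\psi=\langle\PP,\psi\circ s_1\rangle(\,\cdot\,,1).\]
Let \(\Psi^k_{H,c}(M)\) be the space of those such operators whose kernels have compact support. It contains \(\Cont_c^\infty(M\times M)\). Multiplication by \((\chi\circ r_1)(\chi\circ s_1)\) with \(\chi\in\Cont_c^\infty(M)\) commutes with \(\sigma\). So for \(P\in\Psi^k_{H,c}(M)\) we may and do take \(\PP\) supported over a compact subset of \(M\times M\). Its support is then compact over bounded closed intervals in \(t\).

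Let \(\Sigma^0_{H,c}(M)\) be the space of compactly supported fibred distributions \(u\) on \(T_HM\) with \(\sigma_\lambda u-u\) smooth for all \(\lambda\), modulo \(\Cont_c^\infty(T_HM)\). We use two facts about the calculus. First, restricting \(\PP\) to \(t=0\) defines the principal cosymbol \(s_H^0(P)\), and
\[
\begin{tikzcd}
\Psi^{-1}_{H,c}(M)\arrow[r,hook]&\Psi^0_{H,c}(M)\arrow[r,twoheadrightarrow,"s_H^0"]&\Sigma^0_{H,c}(M)
\end{tikzcd}
\]
is an exact sequence of \(^*\)-algebras. See \cite[36--38, 49, 50]{vEY}, and \cite{DaveHaller} for adjoints; the cutoff above gives the version with compact supports. Second, if \(\PP\) has weight zero, then \(\lambda\mapsto\sigma_\lambda\PP-\PP\) is a smooth map into the smooth functions \cite[Lemma~21]{vEY}.

\subsection{Operators as averages}
We identify an operator on \(\Cont_c^\infty(M)\) with its bounded extension to \(L^2M\) when this exists.

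\begin{proposition}\label{prop:operators}
We have \(\widetilde p_1(E(\Rel_c))=\Psi^0_{H,c}(M)\). The principal cosymbol of \(\widetilde p_1(E(f))\) is the class of
\[u_f=\int_1^\infty\sigma_\lambda(f_0)\haar\lambda.\]
\end{proposition}
\begin{proof}
Let \(f\in\Rel_c\), extended to negative \(t\) with compact support. We claim that
\[\PP=\int_1^\infty\sigma_\lambda(f)\haar\lambda=\int_0^1\sigma_{1/\varepsilon}(f)\haar\varepsilon\]
is a properly supported fibred distribution. If \(f\) is supported in \(\{t\neq0\}\), only a bounded range of \(\lambda\) contributes over a bounded interval in \(t\), and the claim is clear. So we may assume \(\supp f\subset\W\). The right side of \eqref{eq:substitution} is smooth in \((\varepsilon,x,t)\), depends continuously on \(\varphi\), and vanishes at \(\varepsilon=0\) because \(m(f)=0\). It therefore keeps the first two properties after division by \(\varepsilon\). So \(\PP\) is a fibred distribution, and its support is proper because the sets \eqref{eq:Z} are compact.

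The difference \(\PP-\sigma_\mu\PP=\int_1^\mu\sigma_\lambda(f)\haar\lambda\) is smooth. Thus \(\PP\) is essentially homogeneous of weight zero. Its restriction to \(t=0\) is \(u_f\), and its operator is \(\int_0^1p_t(f)\haar t\), which has a compactly supported kernel. By \eqref{eq:p1E}, this operator differs from \(\widetilde p_1(E(f))\) by \(\int_1^\infty p_t(f)\haar t\in\Cont_c^\infty(M\times M)\). This proves one inclusion and the formula for the cosymbol.

Conversely, let \(P\in\Psi^0_{H,c}(M)\) come from \(\PP\). Then \(f=-\partial_\lambda\sigma_\lambda\PP|_{\lambda=1}\) is a smooth function supported in \(\supp\PP\). For \(\psi\in\Cont^\infty(M)\) put \(h=\langle\PP,\psi\circ s_1\rangle\in\Cont^\infty(M\times\R)\). Since \(\psi\circ s_1\) is invariant under \(\alpha\), we have \(\langle\sigma_\lambda\PP,\psi\circ s_1\rangle(x,t)=h(x,t/\lambda)\), and so
\[\langle f,\psi\circ s_1\rangle=t\,\partial_th.\]
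For \(\psi=1\) and \(t=0\) this says \(m(f)=0\). For \(t>0\) the left side is \(p_t(f)\psi\). Also \(h(\,\cdot\,,0)=c\psi\), where \(c=\langle\PP,1\rangle(\,\cdot\,,0)\in\Cont_c^\infty(M)\). The fundamental theorem of calculus gives
\[P\psi=c\psi+\int_0^1p_t(f)\psi\haar t.\]
Multiply \(f\) by a compactly supported smooth function of \(t\) that equals \(1\) on \([0,1]\). Then \(f\in\Rel_c\), and \(P-c-\widetilde p_1(E(f))\) has its kernel in \(\Cont_c^\infty(M\times M)\). Both this operator and \(c\) lie in \(\widetilde p_1(E(\Rel_c))\), by \eqref{eq:smoothing} and Proposition~\ref{prop:average}. Hence so does \(P\).
\end{proof}

\subsection{Principal cosymbols as averages}

\begin{lemma}\label{lem:symbol}
Let \(f\in\Rel_c\). There is a unique \(\sigma\)-invariant family \(w=(w_x)\) of distributions on the groups \(G_x\) such that \(w-u_f\) is a smooth function. The multiplier \(\widetilde p_0(E(f))\) acts on \(p_0(\Rel_c)\) by convolution with \(w\). It vanishes if and only if \(u_f\) is smooth.
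\end{lemma}
\begin{proof}
The function \(\int_0^1\lambda^{d_H-1}f_0(x,\delta_\lambda v)\diff\lambda\) is smooth. Adding it to \(u_f\) gives the invariant family \(w=\int_0^\infty\sigma_\lambda(f_0)\haar\lambda\). An invariant smooth function \(k\) on \(G_x\) is zero, since \(k(v)=\lambda^{d_H}k(\delta_\lambda v)\to0\) as \(\lambda\to0\). So \(w\) is unique, and \(u_f\) is smooth if and only if \(w=0\).

Let \(g\in\Rel_c\) and write \(g_x\) for its restriction to \(G_x\). The integral \eqref{eq:E} converges in the \(I\)-norm by \eqref{eq:decay}. Thus the image of \(E(f)g\) in \(\Cst(G_x)\) is the integrable smooth function \(w_x*g_x\). In particular, \(w=0\) implies \(\widetilde p_0(E(f))=0\).

Conversely, if \(\widetilde p_0(E(f))=0\), then all \(w_x*g_x\) vanish. Every test function on \(G_x\) with integral zero has the form \(g_x\): extend it to some \(g'\in\D\) and take \(g=g'-m(g')e\) as in Lemma~\ref{lem:dense}. Evaluating \(w_x*g_x\) at the unit shows that \(w_x\) annihilates all test functions with integral zero. So \(w_x\) is a constant function. Being invariant, it is zero.
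\end{proof}

\begin{theorem}\label{thm:main}
Let \((M,H)\) be a filtered manifold. The operators in \(\Psi^0_{H,c}(M)\) are bounded on \(L^2M\), and \(\widetilde p_1\) is an isomorphism from \(\Fix(\J)\) onto their norm closure. There is a commutative diagram
\[
\begin{tikzcd}
\Psi^{-1}_{H,c}(M)\arrow[r,hook]\arrow[d,hook]&\Psi^0_{H,c}(M)\arrow[r,twoheadrightarrow,"s_H^0"]\arrow[d,hook,"\widetilde p_1^{\,-1}"]&\Sigma^0_{H,c}(M)\arrow[d,hook,"\Theta"]\\
\Comp(L^2M)\arrow[r,hook]&\Fix(\J)\arrow[r,twoheadrightarrow,"\widetilde p_0"]&\Fix(\J_0)
\end{tikzcd}
\]
with exact rows, in which the vertical maps are injective \(^*\)-homomorphisms with dense range.
\end{theorem}
\begin{proof}
The first sentence follows from Propositions \ref{prop:average} and \ref{prop:operators}, because \(\widetilde p_1\) is faithful. The bottom row is exact by Theorem~\ref{thm:extension}. By Proposition~\ref{prop:operators} and Lemma~\ref{lem:symbol}, the \(^*\)-homomorphisms \(s_H^0\) and \(S_H=\widetilde p_0\circ\widetilde p_1^{\,-1}\) have the same kernel in \(\Psi^0_{H,c}(M)\). So \(S_H\) induces an injective \(^*\)-homomorphism \(\Theta\), and its range \(\widetilde p_0(E(\Rel_c))\) is dense. The common kernel \(\Psi^{-1}_{H,c}(M)\) consists of compact operators by Theorem~\ref{thm:extension}. It is dense in \(\Comp(L^2M)\) since it contains \(\Cont_c^\infty(M\times M)\).
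\end{proof}

\begin{remark}
By Lemma~\ref{lem:symbol}, \(\Theta[u]\) is convolution with the unique invariant distribution that differs from \(u\) by a smooth function. So \(\Theta\) is the map of the same name in \cite{Ewert}.
\end{remark}

\section{Saturatedness and Morita equivalence}\label{sec:morita}
In this section we show that \(\I(\J)\) is the whole crossed product. Recall that the dual action of \(\R\) on \(J\rtimes\Rp\) is the continuous action given by \((\widehat\sigma_\tau K)(\lambda)=\lambda^{\mathrm i\tau}K(\lambda)\).

\begin{proposition}\label{prop:unital}
Let \(J\) be an equivariant quotient of \(\J\). If \(\Fix(J)\) contains the identity multiplier of \(J\), then \(\I(J)=J\rtimes\Rp\).
\end{proposition}
\begin{proof}
Write \(\I=\I(J)\) and \(B=J\rtimes\Rp\). By assumption, some finite sum \(\sum_i\xi_i\eta_i^*\) with \(\xi_i,\eta_i\in\F\) is invertible. Then the row \((\xi_i)\) has a right inverse, so \(S=\sum_i\xi_i\xi_i^*\) is invertible. Replacing \(\xi_i\) by \(S^{-1/2}\xi_i\), we get \(\sum_i\xi_i\xi_i^*=1\). The matrix \(Q=(\xi_i^*\xi_j)\) over \(\I\) is then a projection. Its entries generate \(\I\) as an ideal, because
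\[\eta^*\eta'=\sum_{i,j}(\eta^*\xi_i)(\xi_i^*\xi_j)(\xi_j^*\eta')\qquad\text{for }\eta,\eta'\in\F.\]
For small \(\abs\tau\) we have \(\norm{\widehat\sigma_\tau(Q)-Q}<1\). The image of \(\widehat\sigma_\tau(Q)\) in the matrices over \(B/\I\) is then a projection of norm less than \(1\), hence zero. So \(\widehat\sigma_\tau(\I)\subset\I\) for small \(\abs\tau\), and by iteration for all \(\tau\).

Let \(f,g\) lie in the image of \(\Rel_c\), and let \(\beta\in\Cont_c^\infty(\Rp)\). Write \(\beta(\lambda)=\int\widehat\beta(\tau)\lambda^{\mathrm i\tau}\diff\tau\) with \(\widehat\beta\) integrable. Then
\[\beta K_{f,g}=\int_\R\widehat\beta(\tau)\,\widehat\sigma_\tau(K_{f,g})\diff\tau\in\I.\]
For each \(\lambda\), the values \(K_{f,g}(\lambda)=f^*\sigma_\lambda(g)\) span a dense subspace of \(J\). By a partition of unity on \(\Rp\), the functions \(\beta K_{f,g}\) therefore span a dense subspace of \(L^1(\Rp,J)\). Hence \(\I=B\).
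\end{proof}

For compact \(M\) this already applies to \(\J\), since \(1\in\Cont_c^\infty(M)\subset\Fix(\J)\). The general case needs only Schur's lemma in addition.

\begin{theorem}\label{thm:morita}
For every filtered manifold, \((\J,\overline\Rel)\) and \((\J_0,\overline{\Rel_0})\) are saturated. Hence \(\Fix(\J)\) is Morita equivalent to \(\J\rtimes\Rp\), and \(\Fix(\J_0)\) is Morita equivalent to \(\J_0\rtimes\Rp\).
\end{theorem}
\begin{proof}
As \(\widetilde p_0\) maps \(\I(\J)\) onto \(\I(\J_0)\), it suffices to treat \(\J\). If \(\I(\J)\) is a proper ideal, it is annihilated by the integrated form \(\Pi\) of some irreducible covariant representation \((\pi,U)\) of \(\J\). By the last claim of Theorem~\ref{thm:extension}, \(\pi\) factors through \(\J_0\). On \(\J_0\) the algebra \(\Cont_0(M)\) acts nondegenerately by central invariant multipliers. By Schur's lemma there is \(x\in M\) such that every \(c\in\Cont_0(M)\) is represented by the scalar \(c(x)\).

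Put \(J=\J/\ker\pi\) and choose \(c\in\Cont_c^\infty(M)\) with \(c(x)=1\). Then \(c\) lies in \(\Fix(\J)\) by Proposition~\ref{prop:average}, and its image in \(\Fix(J)\) is the identity multiplier. So \(\I(J)=J\rtimes\Rp\) by Proposition~\ref{prop:unital}. But \(\Pi\) factors through a nonzero representation of \(J\rtimes\Rp\) that annihilates \(\I(J)\). This is a contradiction.
\end{proof}

\section{The Rockland condition and \texorpdfstring{\(\mathrm K\)}{K}-theory}\label{sec:applications}
In \cite{Ewert} the next two results depend on the orbit method, through the spectrum of the symbol algebra and through the Morita equivalence. We can now prove them without it.

\subsection{A Fredholm criterion}
An irreducible representation of \(\Cst(T_HM)\) factors through a fibre. So the irreducible representations of \(\J_0\) are given by the nontrivial irreducible unitary representations \(\pi\) of the groups \(G_x\). We write \(\pi\) also for the extension to \(\Fix(\J_0)\). The Baire category argument below goes back to Effros and Hahn \cite{EffrosHahn}.

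\begin{corollary}
Let \(M\) be compact and let \(P\) lie in the closure of \(\Psi^0_{H,c}(M)\). Then \(P\) is Fredholm if and only if \(S_H(P)\) is invertible. This holds if and only if \(\pi(S_H(P))\) is invertible for every \(x\in M\) and every nontrivial irreducible unitary representation \(\pi\) of \(G_x\).
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main} and Atkinson's theorem. An element of a unital \(\Cst\)-algebra is invertible if and only if it is invertible in every irreducible representation. So it suffices to find, for each irreducible representation \(\rho\) of \(\Fix(\J_0)\), an irreducible representation \(\pi\) of \(\J_0\) such that \(\rho\) factors through \(\pi(\Fix(\J_0))\).

The representation \(\rho\) is induced through \(\F\) from an irreducible representation \(\Pi\) of \(\J_0\rtimes\Rp\), given by a covariant pair \((\pi',U)\). Let \(J=\J_0/\ker\pi'\). By irreducibility, every nonzero invariant ideal of \(J\) acts nondegenerately under \(\pi'\), so any two such ideals have nonzero intersection. Hence every nonempty invariant open subset of the spectrum \(\widehat J\) is dense. As \(J\) is separable, \(\widehat J\) is a second countable Baire space \cite[3.3.4, 3.4.13]{Dixmier}. Intersecting the saturations of the nonempty sets in a countable base, we find \(\pi\in\widehat J\) with dense orbit.

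Suppose \(T\in\Fix(\J_0)\) and \(\pi(T)=0\). Since \(T\) is invariant, it vanishes on the orbit of \(\pi\), so it is zero as a multiplier of \(J\). By \eqref{eq:kernel}, \(\Pi(\F^*T\F)=0\). This means that \(\rho(T)=0\).
\end{proof}

\subsection{\texorpdfstring{\(\mathrm K\)}{K}-theory of the symbol algebra}
Once Theorem~\ref{thm:morita} is available, we follow the deformation argument of \cite{Ewert}, which is based on \cite{Nistor}. It uses the Connes--Thom isomorphism in the following form: for a separable \(\Cst\)-algebra \(A\) with an action of \(\R\), the algebras \(A\rtimes\R\) and \(\Cont_0(\R)\otimes A\) are \(\KK\)-equivalent \cite{Connes,FackSkandalis}.

\begin{corollary}
For every filtered manifold, \(\Fix(\J_0)\) is \(\KK\)-equivalent to \(\Cont_0(S^*M)\).
\end{corollary}
\begin{proof}
Multiplying the Lie bracket of \(\mathfrak t_HM\) by \(s\in[0,1]\) gives a bundle of nilpotent groups over \(M\times[0,1]\). For a locally closed subset \(Z\) of the base, let \(D(Z)\) be the \(\Cst\)-algebra of the restricted bundle. Let \(D_0(Z)\) be the kernel of the surjection \(D(Z)\to\Cont_0(Z)\) given by the trivial representations. All these algebras are separable and nuclear, so their extensions induce exact sequences in \(\KK\)-theory.

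Let \(\Lambda\) be \([0,1)\) or \((0,1]\). Suppose that \(\mathfrak t_HM\) has a homogeneous frame \(X_1,\dots,X_n\) over a locally closed set \(Y\subset M\), ordered by increasing degree. Then \(X_k,\dots,X_n\) span an ideal in every fibre, for every \(k\). So \(D(Y\times\Lambda)\) arises from the contractible algebra \(\Cont_0(Y\times\Lambda)\) by \(n\) successive crossed products by \(\R\), and is \(\KK\)-equivalent to zero. Finitely many open sets with such frames cover \(M\). Their successive unions filter \(D(M\times\Lambda)\) by ideals with subquotients of this form. Hence \(D(M\times\Lambda)\), and then also \(D_0(M\times\Lambda)\), is \(\KK\)-equivalent to zero.

The two algebras \(D_0(M\times\Lambda)\) are the kernels of the evaluations of \(D_0(M\times[0,1])\) at \(s=1\) and \(s=0\). These surjections are therefore \(\KK\)-equivalences. The first has range \(\J_0\). By Fourier transform and a splitting \(\mathfrak t_HM\cong TM\), the second has range \(\Cont_0(T^*M\setminus M)\cong\Cont_0(\R\times S^*M)\). Theorem~\ref{thm:morita}, the Connes--Thom isomorphism and Bott periodicity now give \(\KK\)-equivalences
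\[\Fix(\J_0)\sim\J_0\rtimes\Rp\sim\Cont_0(\R)\otimes\J_0\sim\Cont_0(\R^2\times S^*M)\sim\Cont_0(S^*M).\qedhere\]
\end{proof}

\end{document}
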